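\documentclass{amsart}
\usepackage{mathtools, amssymb, mathrsfs, enumerate, hyperref}

\numberwithin{equation}{section}

\newtheorem*{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\cA{\mathscr{A}} \newcommand\cB{\mathscr{B}}
\newcommand\cE{\mathscr{E}} \newcommand\cS{\mathscr{S}}
\newcommand\cT{\mathscr{T}} \newcommand\cX{\mathscr{X}}
\newcommand\cY{\mathscr{Y}}
\renewcommand\AA{\mathbb{A}}
\newcommand\FF{\mathbb{F}} \newcommand\LL{\mathbb{L}}
\newcommand\QQ{\mathbb{Q}} \newcommand\ZZ{\mathbb{Z}}
\newcommand\gm{\mathbb{G}_{\mathrm m}}
\newcommand\ga{\mathbb{G}_{\mathrm a}}
\newcommand\GL{\mathrm{GL}} \newcommand\PGL{\mathrm{PGL}}
\newcommand\PN{\mathrm{PN}}
\newcommand\K{\mathrm{K}} \newcommand\KQ{\mathrm{K}_{\QQ}}
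\newcommand\kstack{\mathrm{K}_0(\mathrm{Stack}_k)}
\newcommand\rs{\mathrm{rs}}
\DeclareMathOperator\spec{Spec}
\DeclareMathOperator\Ind{Ind}
\renewcommand\epsilon{\varepsilon}

\begin{document}

\title[The motivic class of $\cB\PGL_n$]{The motivic class of the classifying stack\\ of the projective linear group\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that over any field of characteristic $p$ the classes of $\cB\PGL_p$ and $\PGL_p$ are inverse to each other in the Grothendieck ring of stacks. Over an algebraically closed field of any positive characteristic we prove the same formula for $\PGL_n$, for every squarefree $n$, up to additive torsion.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$. An algebraic stack $\cX$ of finite type over $k$ with affine stabilizers has a class $\{\cX\}$ in Ekedahl's Grothendieck ring of stacks $\kstack$. This ring is obtained from the Grothendieck ring of varieties by inverting $\LL=\{\AA^1\}$ and all the $\LL^i-1$ with $i>0$ \cite[Theorem~1.2]{EkeA}.

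A connected linear algebraic group $G$ is said to satisfy the \emph{expected class formula} if $\{\cB G\}=\{G\}^{-1}$. Over a finite field the two sides have the same number of points, by Lang's theorem, and the question is whether this equality lifts to $\kstack$. It does for special groups such as $\GL_n$. Under mild assumptions on $k$ it also does for split special orthogonal groups \cite{DY,TV}, and for $G_2$, $\mathrm{Spin}_7$ and $\mathrm{Spin}_8$ \cite{PT}. It fails for certain non-split tori \cite{Sca}.

For projective linear groups the problem was posed by Ekedahl and taken up by D.~Bergh in \cite{Ber}. He proved the formula for $\PGL_2$ and $\PGL_3$, over fields in which $n!$ is invertible and which contain the $n$-th roots of unity; these are the only values $n>1$ that we have found treated in the literature. His proof rests on the classification of plane conics and cubics. He also determined the class of the classifying stack of the monomial subgroup $\PN_n\subseteq\PGL_n$ for $n\le 3$, and pointed out that for large $n$ it might not have the expected value, since the torus that enters the calculation ceases to be stably rational.

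The parallel birational problem is that of the stable rationality of the field of matrix invariants. It has a positive answer for the primes $n\le 7$ (see \cite{BLB}), and is open for larger primes. Our result has no such bound.

\begin{maintheorem}
Let $k$ be a field of characteristic $\ell>0$.
\begin{enumerate}[\upshape(a)]
\item We have $\{\cB\PGL_\ell\}=\{\PGL_\ell\}^{-1}$ in $\kstack$.
\item If $k$ contains an algebraic closure of $\FF_\ell$, then for every squarefree $n$
   \[
   \{\cB\PGL_n\}=\{\PGL_n\}^{-1}\quad\text{in }\kstack\otimes\QQ\,.
   \]
\end{enumerate}
\end{maintheorem}

In the same sense, $\cB\PN_p$ has its expected class for every prime $p$ (Corollary~\ref{cor:monomial}). We do not know how to remove the torsion in part~(b), and our proof does not apply in characteristic~$0$. Note that passing to rational coefficients does not make class formulas automatic: in characteristic~$0$, the counterexample of \cite{Sca}, and those of \cite{EkeB} that come from the unramified Brauer group, are detected by invariants with values in torsion-free groups.

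The difference $\{\cB\PGL_p\}-\{\PGL_p\}^{-1}$ is the integral over $\cB\PGL_p$ of an idempotent, which plays the role of the characteristic function of the locus of division algebras. In characteristic $p$ we show that this integral vanishes by stratifying the adjoint representation, a technique that is applied to other representations in \cite{Ber,TV}. In the remaining positive characteristics we use the Lang isogeny to transfer the integral to the finite group $\PGL_p(\FF_q)$. An induction theorem (Proposition~\ref{prop:hypo}) then leaves only subgroups of a very simple kind.

The induction theorem is deduced from the one for integral representations due to Conlon and Dress (see \cite{Dre} and \cite[\S81]{CR}), by way of quasi-split tori. The classes of such tori were related to the Burnside ring by R\"okaeus \cite{Rok}. The use of the Lang isogeny and of Swan's projective modules to study $\{\cB G\}$ for finite $G$ is due to Ekedahl \cite[\S3]{EkeB}. Our idempotent is a version of the relation $\{C\}^2=\{C\}\{\mathbb{P}^1\}$ for a conic $C$, for which see \cite{Kol}. Isogenies attached to non-principal ideals, which we meet in Proposition~\ref{prop:metabelian}, also appear in the construction of torsion classes in \cite{Tor}.

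\section{The relative Grothendieck ring}\label{sec:relative}

In this section $k$ is arbitrary. All stacks are of finite type over a field and have affine stabilizers. For a stack $\cX$ we write $\K(\cX)$ for the Grothendieck ring of stacks over $\cX$ \cite[\S2]{Ber}. It is generated by classes $[\cY]$ of morphisms $\cY\to\cX$, subject to the scissor relations and to $[\cE]=\LL^r[\cY]$ for a vector bundle $\cE\to\cY$ of rank $r$. For a field $F$ we set $\K(F)=\K(\spec F)$, so that $\K(k)=\kstack$.

These rings have pullbacks and pushforwards, related by the projection formula. We denote an element and its pullbacks by the same letter, and write $\int_\cX\colon\K(\cX)\to\K(k)$ for the pushforward. Thus $\int_\cX 1=\{\cX\}$ and $\int_\cX[\cY]f=\int_\cY f$.

If $G$ is a special group over a field $F$, then $[G]$ is a unit in $\K(F)$, and for every closed subgroup $H\subseteq G$ we have
   \begin{equation}\label{eq:special}
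   [\cB H]=[G/H]/[G]\,.
   \end{equation}
Vector groups are special, and so is the group of units $\GL_1(B)$ of any finite-dimensional algebra $B$ (see \cite[\S1]{EkeB}). We set $\PGL_1(B)=\GL_1(B)/\gm$; its class is $[\GL_1(B)]/(\LL-1)$.

By a \emph{point} of a stack we always mean a point with values in a field. The following variant of \cite[Proposition~2.3]{Ber} will be used constantly.

\begin{proposition}\label{prop:pointwise}
An element $f\in\K(\cX)$ is zero if its pullback to $\K(F)$ is zero for every point $\spec F\to\cX$.
\end{proposition}

\begin{proof}
By the scissor relations we may replace $\cX$ by the strata of a stratification. So we may assume that $\cX=[X/\GL_n]$ for a scheme $X$ \cite[Proposition~3.5.9]{Kre}. Pullback to $X$ followed by pushforward is multiplication by the unit $[\GL_n]$; hence we may assume that $\cX$ is a scheme, and then that it is integral. The vanishing of $f$ at the generic point is a consequence of finitely many defining relations. These spread out over a dense open subscheme, together with stratifications of the stacks involved by quotient stacks, which ensure that the stabilizers remain affine. We conclude by noetherian induction.
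\end{proof}

Let $A$ be an Azumaya algebra of degree $n$ on $\cX$, and let $\cS_A\to\cX$ be its gerbe of splittings, that is, the pullback of $\cB\GL_n\to\cB\PGL_n$. We define
   \[
   \epsilon(A)=1-(\LL-1)[\cS_A]\in\K(\cX)\,.
   \]

\begin{proposition}\label{prop:idempotent}
If $A$ is split at every point of a stack $\cY$ over $\cX$, then $\epsilon(A)$ pulls back to $0$ on $\cY$, and $\epsilon(A)[\cY]=0$. The element $\epsilon(A)$ is idempotent, and $\epsilon(A)=\epsilon(A')$ if $A$ and $A'$ are split at the same points.
\end{proposition}

\begin{proof}
At a point where $A$ is split we have $\cS_A\simeq\cB\gm$, so $\epsilon(A)=0$. The first statement now follows from Proposition~\ref{prop:pointwise} and the projection formula. If $A$ and $A'$ are split at the same points, we apply it to $\cS_A$ and $\cS_{A'}$, and get $\epsilon(A)=\epsilon(A)\epsilon(A')=\epsilon(A')$. This includes the case $A'=A$.
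\end{proof}

For the universal algebra $\cA$ on $\cB\PGL_n$ we set
   \[
   \delta_n=\int_{\cB\PGL_n}\epsilon(\cA)=\{\cB\PGL_n\}-\{\PGL_n\}^{-1}\,.
   \]
This is the element that we want to show to be zero.

\begin{proposition}\label{prop:squarefree}
If $n$ is squarefree, then $\delta_n$ lies in the ideal of $\K(k)$ generated by the $\delta_p$, for the primes $p$ dividing $n$.
\end{proposition}

\begin{proof}
Set $\epsilon_p=\epsilon(\cA^{\otimes n/p})$, and for $d\mid n$ set
   \[
   w_d=\prod_{p\mid d}\epsilon_p\prod_{p\mid (n/d)}(1-\epsilon_p)\,.
   \]
By Proposition~\ref{prop:idempotent} we have $\epsilon(\cA)w_1=0$ and $\epsilon_p(1-\epsilon(\cA))=0$. Hence $w_1=1-\epsilon(\cA)$, and $\epsilon(\cA)=\sum_{d>1}w_d$.

A point of $\cB\PGL_n$ is a central simple algebra $A=\bigotimes_{p\mid n}A_p$ over a field $F$, where $A_p$ has degree $p$; at this point $\epsilon_p=\epsilon(A_p)$. We claim that
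   \begin{equation}\label{eq:units}
   w_d[\GL_1(A)]=w_d\prod_{i=0}^{r-1}\bigl(\LL^{rd^2}-\LL^{id^2}\bigr),\qquad\text{where } r=n/d\,.
   \end{equation}
The product of the $1-\epsilon_p$ for $p\mid r$ is a unit times the class of $\prod_{p\mid r}\cS_{A_p}$. Applying Proposition~\ref{prop:pointwise} to this stack, we are reduced to the case in which $A=\mathrm{M}_r(D)$ with $D=\bigotimes_{p\mid d}A_p$, and $w_d=\prod_{p\mid d}\epsilon_p$. Then $w_d$ vanishes over every extension of $F$ over which $D$ is not a division algebra. Let $X_i$ be the variety of injective $D$-linear maps $D^i\to D^r$. The variety $X_i\times D^r$ is the disjoint union of $X_{i+1}$, of the tautological subbundle of rank $id^2$ over $X_i$, and of a locally closed subvariety at no point of which $D$ is a division algebra. The class of the last piece is killed by $w_d$, and \eqref{eq:units} follows.

The fiber at $A$ of the tensor product map $\prod_{p\mid n}\cB\PGL_p\to\cB\PGL_n$ is $Z=\PGL_1(A)/\prod_p\PGL_1(A_p)$. Over any field the factors $A_p$ are determined by $A$ up to isomorphism, so the torsor $\PGL_1(A)\to Z$ is trivial at every point. Therefore $[Z]\prod_p[\PGL_1(A_p)]=[\PGL_1(A)]$. Formula~\eqref{eq:units}, applied to $A$ and to each $A_p$, gives $w_d[Z]=c_dw_d$, where $c_d$ is a product of integer powers of $\LL$ and of the $\LL^i-1$ that depends only on $n$ and $d$. By Proposition~\ref{prop:pointwise} the corresponding identity holds in $\K(\cB\PGL_n)$. Integrating it we obtain
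   \[
   c_d\int_{\cB\PGL_n}w_d=\prod_{p\mid d}\delta_p\prod_{p\mid (n/d)}\{\PGL_p\}^{-1}\,,
   \]
and the result follows.
\end{proof}

Now let $A$ be a central simple algebra of prime degree $p$ over a field $F$. Call $\cT(A)$ the variety of its maximal \'etale subalgebras; this is the fiber at $A$ of $\cB\PN_p\to\cB\PGL_p$. Let $A^{\rs}\subseteq A$ be the open set of elements whose reduced characteristic polynomial is separable.

\begin{proposition}\label{prop:counts}
Set $\epsilon=\epsilon(A)$. The following hold in $\K(F)$.
\begin{enumerate}[\upshape(i)]
\item $\epsilon[\PGL_1(B)]=\epsilon\,(\LL^b-1)/(\LL-1)$ for every subalgebra $B\subseteq A$ of dimension $b$.
\item $\epsilon[A^{\rs}]=\epsilon\,(\LL^p-\LL)[\cT(A)]$.
\item $\epsilon[\cT(A)]=\epsilon\,(\LL^{p^2}-\LL)/(\LL^p-\LL)$ if $F$ does not have characteristic $p$.
\item $\epsilon[\cT(A)]=\epsilon\,\LL^{p^2-p}$ if $F$ has characteristic $p$.
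\end{enumerate}
\end{proposition}

\begin{proof}
Over any extension of $F$ the algebra $A$ is either split or a division algebra. Call a variety \emph{negligible} if $A$ is split at all of its points; the class of such a variety is killed by $\epsilon$. The locus of nonzero non-invertible elements of $B$ is negligible, which gives (i).

Let $\cE\to\cT(A)$ be the tautological bundle of rank $p$, whose points are pairs $(E,x)$ with $x\in E$. The projection to $A$ identifies the open set where $x$ generates $E$ with $A^{\rs}$. In a field extension of degree $p$ every element that is not a scalar is a generator. So $\cE$ is the disjoint union of $A^{\rs}$, of the line bundle of scalars, and of a negligible variety. This gives (ii).

If the characteristic is not $p$, the complement in $A$ of $A^{\rs}$ and of the scalars is negligible, and (iii) follows from (ii).

Assume that the characteristic is $p$. Scalars have reduced trace $0$, and an inseparable irreducible polynomial of degree $p$ has the form $t^p-b$. Hence the affine hyperplane of elements of trace $1$ in $A$ is contained in $A^{\rs}$ up to a negligible variety. The same is true of the locus of trace $1$ in $\cE$, which is an affine bundle of relative dimension $p-1$ over $\cT(A)$. Thus $\epsilon\,\LL^{p^2-1}=\epsilon\,\LL^{p-1}[\cT(A)]$.
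\end{proof}

\section{The action of the Burnside ring}\label{sec:burnside}

In this section $k$ is an algebraic closure of $\FF_\ell$, and $\KQ(\cX)=\K(\cX)\otimes\QQ$. We say that an element of $\KQ(k)$ is \emph{constant} if it is a rational multiple of $1$.

Let $\Gamma$ be a finite group and $\Omega(\Gamma)$ its Burnside ring with rational coefficients. Counting fixed points identifies $\Omega(\Gamma)$ with the ring of $\QQ$-valued functions on the conjugacy classes of subgroups; we write $x(H)$ for the value of $x$ at $H$. Sending a $\Gamma$-set to its quotient stack defines a ring homomorphism $\Omega(\Gamma)\to\KQ(\cB\Gamma)$, which turns restriction and inflation into pullback, and induction into pushforward. We omit it from the notation.

Let $e_H\in\Omega(H)$ be the idempotent with value $1$ at $H$ and $0$ at all proper subgroups. For $H\subseteq\Gamma$, the element $\Ind_H^\Gamma e_H$ has value $[\mathrm{N}_\Gamma(H):H]$ at the conjugates of $H$, and $0$ elsewhere. Hence for every $x\in\Omega(\Gamma)$ we have
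   \begin{equation}\label{eq:expansion}
   x=\sum_{H\subseteq\Gamma}\frac{|H|}{|\Gamma|}\,x(H)\Ind_H^\Gamma e_H\,,
   \end{equation}
the sum being over all subgroups. By the projection formula, for $f\in\KQ(\cB\Gamma)$ we have $xf=0$ as soon as $e_Hf=0$ in $\KQ(\cB H)$ for all $H$ with $x(H)\ne0$. Setting $\mu(H)=\int_{\cB H}e_H$, we also get
   \begin{equation}\label{eq:mass}
   \int_{\cB\Gamma}x=\sum_{H\subseteq\Gamma}\frac{|H|}{|\Gamma|}\,x(H)\,\mu(H)\,.
   \end{equation}

A finite group is \emph{hypoelementary} if it has the form $U\rtimes C$, where $U$ is an $r$-group for some prime $r$, and $C$ is cyclic of order prime to $r$. We need three classical facts about lattices over a finite group $H$.

\begin{enumerate}[(L1)]
\item If two finite $H$-sets $X$ and $Y$ have the same number of fixed points under every hypoelementary subgroup, then $\ZZ_r[X]\simeq\ZZ_r[Y]$ for every prime $r$ (Conlon; \cite[\S81]{CR}).
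\item If two $\ZZ[H]$-lattices have isomorphic completions at every prime, then each embeds in the other with finite index prime to any given positive integer (Roiter; \cite[\S31]{CR}).
\item A finitely generated projective $\ZZ[H]$-module $P$ has free completions at all primes, and $P^{\oplus h}$ is stably free for some $h>0$ (Swan; \cite[\S32 and \S39]{CR}).
\end{enumerate}

For a finite $H$-set $X$, let $\tau(X)\in\K(\cB H)$ be the class of the quotient stack of $\gm^X$ by $H$. For a finite $\ZZ[H]$-module $M$ of order prime to $\ell$, set $M^\vee=\mathrm{Hom}(M,k^\times)$, and let $u(M)\in\K(\cB H)$ be the class of $\cB(M^\vee\rtimes H)$. We have $\tau(X\sqcup Y)=\tau(X)\tau(Y)$ and $u(M\oplus M')=u(M)u(M')$. At each point of $\cB H$ the twist of $\gm^X$ is the group of units of an \'etale algebra. So, by \eqref{eq:special} and Proposition~\ref{prop:pointwise}, $\tau(X)$ is a unit, with inverse $[\cB(\gm^X\rtimes H)]$, and
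   \begin{equation}\label{eq:resolution}
   u(M)=\tau(Y)/\tau(X)\quad\text{if }\ 0\to\ZZ[Y]\to\ZZ[X]\to M\to0\ \text{ is exact.}
   \end{equation}

\begin{proposition}\label{prop:swan}
Let $M$ be a finite $\ZZ[H]$-module of order prime to $\ell|H|$.
\begin{enumerate}[\upshape(i)]
\item There is an exact sequence $0\to\ZZ[H]^b\to\ZZ[H]^b\to M^{\oplus h}\to0$ with $h>0$. In particular $u(M)^h=1$.
\item There is a module $M'$ of order prime to $\ell|H||M|$ such that $u(M)u(M')=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $P$ be the kernel of a surjection $\ZZ[H]^a\to M$. Its completions at the primes dividing $|H|$ are free, so it is projective, and (i) follows from (L3). By (L2) and (L3), $P$ contains a copy of $\ZZ[H]^a$ with quotient $M'$ of order prime to $\ell|H||M|$. The composite $\ZZ[H]^a\to P\to\ZZ[H]^a$ has cokernel $M\oplus M'$, and (ii) follows from \eqref{eq:resolution}.
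\end{proof}

\begin{proposition}\label{prop:hypo}
If $H$ is not hypoelementary, then $e_H=0$ in $\KQ(\cB H)$. In particular $\mu(H)=0$.
\end{proposition}

\begin{proof}
First of all, for any finite group $G$ and any finite $G$-set $Z$ we have
   \begin{equation}\label{eq:orbits}
   e_G\,\tau(Z)=e_G\prod_{O}\bigl(\LL^{|O|}-1\bigr)\,,
   \end{equation}
where $O$ runs over the orbits. To see this we may assume that $Z$ is transitive. Stratify $\AA^Z$ by the set of coordinates that vanish. The strata other than the origin and $\gm^Z$ have proper stabilizers, so their contributions are pushed forward from proper subgroups, and are killed by $e_G$.

Write a positive multiple of $e_H$ as a difference $X-Y$ of two $H$-sets. By (L1) and (L2) there is an exact sequence $0\to\ZZ[Y]\to\ZZ[X]\to M\to0$, with $M$ of order prime to $\ell|H|$. Choose $h$ as in Proposition~\ref{prop:swan}(i), and consider the polynomial
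   \[
   R(t)=\prod_{O\subseteq X}\bigl(t^{|O|}-1\bigr)^h-\prod_{O\subseteq Y}\bigl(t^{|O|}-1\bigr)^h,
   \]
the products being over the $H$-orbits. It is not zero, because the polynomials $t^i-1$ are multiplicatively independent and $|X^H|\ne|Y^H|$.

Let $C$ be a cyclic group whose order is a prime $j$ not dividing $\ell|H|$. Tensor the sequence above and that of Proposition~\ref{prop:swan}(i) with $\ZZ[C]$. By \eqref{eq:resolution} we obtain $\tau(X\times C)^h=\tau(Y\times C)^h$ in $\K(\cB H\times\cB C)$. Every subgroup of $H\times C$ is a product, so $e_{H\times C}=e_He_C$, and \eqref{eq:orbits} gives $e_He_CR(\LL^j)=0$. We have $\int_{\cB C}e_C=\{\cB C\}-1/j=1-1/j$. Pushing forward to $\cB H$ we conclude that
   \[
   e_H\,R(\LL^j)=0
   \]
for all primes $j\nmid\ell|H|$.

Let $R_0$ be a generator of the ideal of $\QQ[t]$ generated by these polynomials $R(t^j)$; then $e_HR_0(\LL)=0$. If $\lambda$ is a complex root of $R_0$, then $\lambda^j$ is a root of $R$ for infinitely many $j$. Hence $\lambda$ is zero or a root of unity, and so $R_0(\LL)$ is a unit.
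\end{proof}

\begin{proposition}\label{prop:metabelian}
Let $H=U\rtimes C$, where $C$ is cyclic and $U$ is abelian of order prime to $\ell|C|$. Then $\{\cB H\}=1$ in $\KQ(k)$, and $\mu(H)$ is constant.
\end{proposition}

\begin{proof}
All subgroups of $H$ have the same form, and $e_H$ is a rational combination of transitive $H$-sets, so the second statement follows from the first. We have $\{\cB C\}=1$, by the Kummer and Artin--Schreier--Witt sequences \cite[\S3]{EkeB}. So it is enough to show that $u(M)=1$ in $\KQ(\cB C)$ for every module $M$ of order prime to $\ell|C|$. By \eqref{eq:expansion} it suffices to prove that $e_C(u(M)-1)=0$, for all such $C$ and $M$.

Choose $M'$ as in Proposition~\ref{prop:swan}(ii), and set $u=u(M)$ and $u'=u(M')$. The $C$-invariants of $M$ and $M'$ are direct summands, and $u(-)$ has value $1$ on modules with trivial action. We may therefore assume that $C$ has no nonzero fixed element in $V=M^\vee$ or in $V'=M'^\vee$.

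Let $G=(V\times V')\rtimes C$. Consider the $G$-sets $X=G/(V'\rtimes C)$ and $X'=G/(V\rtimes C)$, and the element
   \[
   x=e_C(1-X)(1-X')\in\Omega(G)\,,
   \]
where $e_C$ is inflated from $C$. Suppose that $x(S)\ne0$; then $S$ surjects onto $C$. Since $V$ and $V'$ have coprime orders, $S\cap(V\times V')=(S\cap V)\times(S\cap V')$. If $S\cap V$ were trivial, the image of $S$ in $V\rtimes C$ would be a complement to $V$, hence conjugate to $C$. It would have exactly one fixed point on $X$, and this would give $x(S)=0$. So $S\cap V$ is nontrivial, and likewise $S\cap V'$. If $c$ generates $C$, then $c-1$ is bijective on both of these groups, so both lie in the commutator subgroup of $S$. The order of this subgroup is thus not a prime power, and $S$ is not hypoelementary.

It follows from Proposition~\ref{prop:hypo} and \eqref{eq:expansion} that $x=0$ in $\KQ(\cB G)$. Since $X\times X'=G/C$, the pushforward of $x$ to $\cB C$ is $e_C(uu'-u'-u+1)$. From $uu'=1$ we get $e_C(u-1)^2=0$. Finally $u^h=1$ for some $h>0$, so that $0=e_C(u^h-1)=h\,e_C(u-1)$.
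\end{proof}

Let $q$ be a power of $\ell$, and $p\ne\ell$ a prime. Call a subgroup of $\GL_p(\FF_q)$ or $\PGL_p(\FF_q)$ \emph{irreducible} if it preserves no proper nonzero subspace of $k^p$. In the Burnside ring of either group, let $\iota$ be the element with value $1$ at the irreducible subgroups and $0$ at the others. Let $\widetilde N=(\FF_q^\times)^p\rtimes S_p$ be the group of monomial matrices.

A \emph{frame} is an unordered decomposition of $k^p$ into $p$ lines. We will use the following observation twice.
\begin{enumerate}
\item[$(*)$] If a finite subgroup of $\GL_p(k)$ permutes the lines of a frame transitively, and the kernel of this action does not consist of scalars, then the kernel acts on the lines by $p$ distinct characters. In particular the subgroup is irreducible.
\end{enumerate}
Indeed, the lines with a given character form a block, and $p$ is prime.

\begin{proposition}\label{prop:irreducible}
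The elements $\int_{\cB\GL_p(\FF_q)}\iota$ and $\int_{\cB\widetilde N}\iota$ are constant.
\end{proposition}

\begin{proof}
For an $\FF_q$-subalgebra $B\subseteq\mathrm{M}_p(\FF_q)$, let $\nu(B)$ be the sum of $|H|\mu(H)$ over the subgroups $H\subseteq\GL_p(\FF_q)$ whose $\FF_q$-linear span is $B$. The Lang isogeny identifies $\GL_1(B)/B^\times$ with $\GL_1(B)$, so $\{\cB B^\times\}=1$ by \eqref{eq:special}; this is \cite[Proposition~3.2]{EkeB}. Formula~\eqref{eq:mass} for the group $B^\times$ now reads
   \[
   \sum_{B'\subseteq B}\nu(B')=|B^\times|\,.
   \]
By induction on the dimension, every $\nu(B)$ is constant. By Burnside's theorem a subgroup is irreducible if and only if it spans $\mathrm{M}_p(\FF_q)$. So the first integral is $\nu(\mathrm{M}_p(\FF_q))/|\GL_p(\FF_q)|$, which is constant.

For the second, let $\theta\in\Omega(S_p)$ have value $1$ at the transitive subgroups and $0$ at the others. It is a rational combination of the sets $S_p/S_\lambda$, where the $S_\lambda$ are the Young subgroups. In fact these sets are linearly independent, there is one for each partition of $p$, and their values at a subgroup depend only on the sizes of its orbits. By \eqref{eq:resolution}, applied to multiplication by $q-1$ on $\ZZ^p$, and by \cite[Theorem~4.3]{EkeB}, we have
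   \[
   \bigl\{\cB\bigl((\FF_q^\times)^p\rtimes S_\lambda\bigr)\bigr\}=\{\cB S_\lambda\}=1\,.
   \]
Hence $\int_{\cB\widetilde N}\theta$ is constant.

Irreducible subgroups of $\widetilde N$ are transitive. By \eqref{eq:mass} and Proposition~\ref{prop:hypo}, it remains to show that $\mu(H)$ is constant if $H=U\rtimes C\subseteq\widetilde N$ is hypoelementary, transitive and not irreducible. By $(*)$ the diagonal elements of $H$ are scalars. The image of $U$ in $S_p$ has prime power order and is normal in a transitive group, so its order is $1$ or $p$. Thus $U$ is a central extension of a cyclic group, hence abelian, and its order divides $p(q-1)$. We conclude by Proposition~\ref{prop:metabelian}.
\end{proof}

\section{The computation}

By Proposition~\ref{prop:squarefree} and extension of scalars, the theorem in the introduction is a consequence of the following.

\begin{theorem}\label{thm:main}
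Let $p$ be a prime.
\begin{enumerate}[\upshape(a)]
\item If $k$ has characteristic $p$, then $\delta_p=0$ in $\K(k)$.
\item If $k$ is an algebraic closure of $\FF_\ell$ with $\ell\ne p$, then $\delta_p=0$ in $\KQ(k)$.
\end{enumerate}
\end{theorem}

We write $G=\PGL_p$ and $\epsilon=\epsilon(\cA)\in\K(\cB G)$.

\begin{proof}[Proof of part \textup{(a)}]
For a central simple algebra $A$ of degree $p$, let $Y(A)\subseteq A$ be the locally closed subscheme of the elements $x$ such that $1,x,\dots,x^{p-1}$ are linearly independent, and the reduced characteristic polynomial of $x$ has the form $t^p-b$. The scalars, $A^{\rs}$ and $Y(A)$ are disjoint, and every element of a division algebra lies in one of the three. By Propositions~\ref{prop:idempotent} and~\ref{prop:counts} we get
   \[
   \epsilon[Y(A)]=\epsilon\bigl(\LL^{p^2}-\LL-(\LL^p-\LL)\LL^{p^2-p}\bigr)=\epsilon\,\LL\bigl(\LL^{p^2-p}-1\bigr)\,.
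   \]
If $\cY$ is the quotient stack of $Y(\mathrm{M}_p)$ by $G$, it follows that
   \[
   \int_\cY\epsilon=\LL\bigl(\LL^{p^2-p}-1\bigr)\,\delta_p\,.
   \]
The coefficient is a unit, so we have to show that the integral vanishes.

The coefficient $b$ defines a morphism $\cY\to\AA^1$; let $g\in\K(\AA^1)$ be the pushforward of $\epsilon$. Take a point $b\in F$, and set $E=F[t]/(t^p-b)$ and $J=\PGL_1(E)$. A family of matrices in $Y(\mathrm{M}_p)$ has a cyclic vector \'etale locally, so it is locally conjugate to a companion matrix. Hence the fiber of $\cY$ at $b$ is $\cB J$, and the gerbe of splittings over it is $\cB\GL_1(E)$.

The derivation $d/dt$ is well defined on $E$, and the logarithmic derivative embeds $J$ into the vector group $E$. The quotient $E/J$ is a one-dimensional quotient of a split unipotent group, so it is isomorphic to $\ga$ \cite[Theorem~15.4]{Bor}. By \eqref{eq:special} we have $[\cB J]=\LL^{1-p}$, and the value of $g$ at $b$ is
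   \[
   \LL^{1-p}-\frac{\LL-1}{[\GL_1(E)]}\,.
   \]

Let $\rho\in\K(\AA^1)$ be the class of the $p$-th power map $\AA^1\to\AA^1$. If $b$ is a $p$-th power in $F$, then $[\GL_1(E)]=\LL^{p-1}(\LL-1)$, so $g$ vanishes at $b$. Thus the pullback of $g$ along the $p$-th power map is zero, and $\rho g=0$. At such a point we also have $\rho=1$; so $1-\rho$ kills every stack at all of whose points $b$ is a $p$-th power. For arbitrary $b$ this applies to the locus of nonzero non-invertible elements of $E$, whence $(1-\rho)[\GL_1(E)]=(1-\rho)(\LL^p-1)$. Therefore
   \[
   g=(1-\rho)g=(1-\rho)\Bigl(\LL^{1-p}-\frac{\LL-1}{\LL^p-1}\Bigr)\,.
   \]
Since $\int_{\AA^1}(1-\rho)=\LL-\LL=0$, we obtain $\int_\cY\epsilon=\int_{\AA^1}g=0$.
\end{proof}

\begin{proof}[Proof of part \textup{(b)}]
Choose a power $q$ of $\ell$ with $q\equiv1\pmod{p^2}$. Let $T\subseteq G$ be the diagonal torus, so that $\PN_p=T\rtimes S_p$, and set
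   \[
   \Gamma=\PGL_p(\FF_q),\qquad N=T(\FF_q)\rtimes S_p,\qquad X=\Gamma/N\,.
   \]
Thus $X$ is the set of frames all of whose lines are defined over $\FF_q$. Consider
   \[
   x=\iota\,(1-X)\in\Omega(\Gamma)\,.
   \]
We will show that $\int_{\cB\Gamma}x\epsilon$ is a unit times $\delta_p$, while $\int_{\cB\Gamma}x(1-\epsilon)$ and $\int_{\cB\Gamma}x$ are constant.

\smallskip
\emph{The integral of $x\epsilon$.}
Let $P$ be a $G$-torsor over an extension $F$ of $k$, and $A$ the corresponding algebra. The fiber of $\cB\Gamma\to\cB G$ at $P$ is $P/\Gamma$. Let $P^{(q)}$ be the base change of $P$ along the $q$-th power map of $F$, and $\phi\colon P\to P^{(q)}$ the relative Frobenius. Send a section $a$ of $P$ to the isomorphism of $G$-torsors $P\to P^{(q)}$ that carries $a$ to $\phi(a)$. After trivializing $P$ this is the Lang map, so it identifies $P/\Gamma$ with the variety of isomorphisms from $P$ to $P^{(q)}$.

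The $q$-th power map of $F$ acts on $\mathrm{Br}(F)=\mathrm{H}^2(F,F_{\mathrm{sep}}^\times)$ as multiplication by $q$. Since $q\equiv1\pmod p$, we have $P^{(q)}\simeq P$, and so $P/\Gamma\simeq\PGL_1(A)$. By Propositions~\ref{prop:counts}(i) and~\ref{prop:pointwise},
   \begin{equation}\label{eq:gamma}
   \int_{\cB\Gamma}\epsilon=\frac{\LL^{p^2}-1}{\LL-1}\,\delta_p\,.
   \end{equation}

Next let $P'$ be a $\PN_p$-torsor over $F$. It corresponds to an algebra $A$ with a maximal \'etale subalgebra $E$, and the twist of $T$ by $P'$ is $T_E=\PGL_1(E)$. The variety $P'/S_p$ is a $T_E$-torsor. As $T(\FF_q)$ is the $(q-1)$-torsion of $T$, the fiber $P'/N$ of $\cB N\to\cB\PN_p$ is the torsor obtained from $P'/S_p$ through the homomorphism $q-1\colon T_E\to T_E$. This is trivial, because $\mathrm{H}^1(F,T_E)=\ker\bigl(\mathrm{Br}(F)\to\mathrm{Br}(E)\bigr)$ is killed by $p$. So $P'/N\simeq T_E$, and parts (i) and (iii) of Proposition~\ref{prop:counts} give
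   \begin{equation}\label{eq:N}
   \int_{\cB N}\epsilon=\frac{\LL^p-1}{\LL-1}\int_{\cB\PN_p}\epsilon=\frac{\LL^p-1}{\LL-1}\cdot\frac{\LL^{p^2}-\LL}{\LL^p-\LL}\,\delta_p\,.
   \end{equation}

If $H\subseteq\Gamma$ is not irreducible, then at every point of $\cB H$ the algebra $\cA$ has a proper nonzero one-sided ideal, so it is split. Hence $\epsilon$ pulls back to $0$ on $\cB H$, and $(1-\iota)\epsilon=0$ on $\cB\Gamma$ by \eqref{eq:expansion}. Subtracting \eqref{eq:N} from \eqref{eq:gamma} we find
   \begin{equation}\label{eq:key}
   \int_{\cB\Gamma}x\epsilon=\int_{\cB\Gamma}(1-X)\epsilon=-\frac{\LL^{p^2}-\LL^p}{\LL^p-\LL}\,\delta_p\,.
   \end{equation}

\smallskip
\emph{The integral of $x(1-\epsilon)$.}
Let $\Gamma'=\gm\cdot\GL_p(\FF_q)$ be the inverse image of $\Gamma$ in $\GL_p$. The gerbe of splittings over $\cB\Gamma$ is $\cB\Gamma'$, and $\cB\GL_p(\FF_q)\to\cB\Gamma'$ is a torsor under $\Gamma'/\GL_p(\FF_q)\simeq\gm$. So $1-\epsilon$ is the class of $\cB\GL_p(\FF_q)$ in $\K(\cB\Gamma)$, and
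   \[
   \int_{\cB\Gamma}x(1-\epsilon)=\int_{\cB\GL_p(\FF_q)}\iota-\int_{\cB\widetilde N}\iota\,.
   \]
This is constant by Proposition~\ref{prop:irreducible}.

\smallskip
\emph{The integral of $x$.}
By \eqref{eq:mass} and Proposition~\ref{prop:hypo}, only the irreducible hypoelementary subgroups $H=U\rtimes C$ of $\Gamma$ contribute. Here $U$ is an $r$-group. Its inverse image $\widetilde U$ in $\GL_p(\FF_q)$ is the product of an $r$-group and a group of scalars. By Clifford's theorem, $k^p$ is a direct sum of simple $\widetilde U$-modules of equal dimension. In particular $\widetilde U$ has no nontrivial normal $\ell$-subgroup, so $|U|$ is prime to $\ell$. If $U$ is abelian, then $\mu(H)$ is constant by Proposition~\ref{prop:metabelian}. We claim that otherwise $H$ has exactly one fixed point on $X$, so that $x(H)=0$. This will prove that $\int_{\cB\Gamma}x$ is constant.

Assume that $U$ is not abelian. Then the simple summands cannot have dimension $1$, so $\widetilde U$ is irreducible. Hence $r=p$ and $|U|\ge p^3$. Irreducible representations of nilpotent groups are monomial, so $U$ preserves a frame $\Phi$. It permutes the lines through a cyclic group of order $p$; call $U_\Phi$ the kernel. By $(*)$, the lines of $\Phi$ are the eigenspaces of the inverse image of $U_\Phi$.

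If $U$ preserved a second frame $\Phi'$, we would have $U_\Phi\ne U_{\Phi'}$, so these two subgroups would generate $U$. Their inverse images are abelian; hence the inverse image of $U_\Phi\cap U_{\Phi'}$ would be central in $\widetilde U$, and would consist of scalars by Schur's lemma. This gives $|U|\le p^2$, a contradiction.

So $\Phi$ is unique. It is therefore preserved by $H$, and by the map $\sigma$ that raises the coordinates of $k^p$ to the $q$-th power. The permutation of the lines induced by $\sigma$ commutes with the image of $U$, so it is trivial or a $p$-cycle. In the second case the matrices over $\FF_q$ that preserve each line of $\Phi$ form a field $\FF_{q^p}$, and $U_\Phi$ embeds into $\FF_{q^p}^\times/\FF_q^\times$. The order of this group is $1+q+\dots+q^{p-1}\equiv p\pmod{p^2}$, and once more $|U|\le p^2$. Hence $\sigma$ fixes each line, that is, $\Phi\in X$. This proves the claim.

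\smallskip
We have shown that the left hand side of \eqref{eq:key} is a rational number $c$. The ring $\K(k)$ is the direct limit of the rings $\K(k_0)$ over the finite subfields $k_0\subseteq k$, since this holds for Grothendieck rings of varieties. So the right hand side of \eqref{eq:key} equals $c$ already in $\KQ(k_0)$, for some $k_0$. Counting points, weighted by their automorphisms, defines a ring homomorphism $\KQ(k_0)\to\QQ$, and this sends $\delta_p$ to $0$ by Lang's theorem. Hence $c=0$. The coefficient of $\delta_p$ in \eqref{eq:key} is a unit, and so $\delta_p=0$.
\end{proof}

\begin{corollary}\label{cor:monomial}
Let $p$ be a prime. The equality
   \[
   \{\cB\PN_p\}=\LL^{p(p-1)}\{\PGL_p\}^{-1}
   \]
holds in $\kstack$ if $k$ has characteristic $p$, and in $\kstack\otimes\QQ$ if $k$ contains an algebraic closure of a finite field.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:counts} the integral of $\epsilon$ over $\cB\PN_p$ is a multiple of $\delta_p$, so it vanishes. The integral of $1-\epsilon$ is $(\LL-1)b_p$, where $b_n=\{\cB(\gm^n\rtimes S_n)\}$. Stratify $\AA^n$ by the number of coordinates that vanish. Since $\{\cB S_i\}=1$ for all $i$, we get $\LL^nb_n=\sum_{i=0}^nb_i$. Hence $(\LL^n-1)b_n=\LL^{n-1}b_{n-1}$, and $b_n=\LL^{n(n-1)}\{\GL_n\}^{-1}$.
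\end{proof}

\begin{remark}
Rational coefficients enter the proof only through Section~\ref{sec:burnside}, where we use the idempotents of the Burnside ring and divide by the orders of ideal classes. We have not determined whether the torsion element $\delta_p$ of Theorem~\ref{thm:main}(b) is zero in $\K(k)$. Positive characteristic is needed for \eqref{eq:gamma} and for the first half of Proposition~\ref{prop:irreducible}, and we know of no substitute for these in characteristic~$0$.
\end{remark}

\end{document}
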